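\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Ct}{\widetilde{\mathcal C}}
\newcommand{\mut}{\widetilde\mu}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Fraisse}{Fra{\"i}ss{\'e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[The homology Menger spaces]{Homogeneity and classification for the homology Menger spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panagiotopoulos and Solecki defined the homology Menger spaces and the homology Hilbert cube as realizations of projective Fra{\"i}ss{\'e} limits of acyclic complexes. We prove that these continua are homogeneous and satisfy the full $Z$-set unknotting theorem, and we determine which compacta embed in them. Every finite complex has a canonical resolution by a manifold modeled on each of them. We classify these manifolds. In the infinite-dimensional case the complete invariant is the simple homotopy type up to Quillen's plus construction. The proof of unknotting uses only mapping cylinders. It also gives, for every finite connected complex $L$, a homogeneous universal compactum with $Z$-set unknotting for the extension dimension defined by $L$.
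\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert cube and the Menger compacta are central in topology largely because of three theorems. They are universal for natural classes of compacta. Every homeomorphism between two of their $Z$-sets extends to the whole space \cite{An2,MOT,Be}; in particular they are homogeneous. Finally, the compact manifolds modeled on them are classified by invariants from homotopy theory \cite{Ch,Be}.

Panagiotopoulos and Solecki \cite{PS} constructed the Menger curve from the class of finite connected graphs by the projective \Fraisse{} method of \cite{IS}, and they derived Anderson's homogeneity theorem \cite{An1} from this description. They also showed that finite $(n-1)$-acyclic complexes of dimension at most $n$, with $(n-1)$-acyclic maps, form a projective \Fraisse{} class $\Ct_n$. We write $\mut^n$ for the topological realization of its limit. The space $\mut^1$ is the Menger curve. For $2\le n<\infty$ one gets their \emph{homology Menger spaces}, and $\mut^\infty$ is their \emph{homology Hilbert cube}. The structure of these continua, even their homogeneity, was left undetermined in \cite{PS}.

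In this paper, we establish versions of all three theorems for $\mut^n$. The characterization theorems of Bestvina and Toru\'nczyk \cite{Be,To} do not apply: for $n\geq2$, the space $\mut^n$ is $n$-dimensional but contains no $2$-disc (Corollary~\ref{C:exotic}).

\begin{itemize}
\item In Theorem~\ref{T:unknot}, we prove that every homeomorphism between $Z$-sets of $\mut^n$ extends to a homeomorphism of $\mut^n$, with control on the size of the extension. It follows that $\mut^n$ is homogeneous, and even strongly locally homogeneous. The theorem concerns arbitrary $Z$-sets of the continuum itself. For $n=1$, the corresponding result of \cite{PS} concerns the prespace and was transferred to the curve for finite sets.

\item In Theorem~\ref{T:universal}, we show that a compactum $Y$ embeds in $\mut^n$ exactly when every finite $(n-1)$-acyclic complex is an absolute extensor for $Y$. Such a $Y$ embeds as a $Z$-set, and by unknotting it does so in only one way up to a homeomorphism of $\mut^n$.

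\item Each finite connected complex $K$ has a generic resolution $X_n(K)$, which is a compact manifold modeled on $\mut^n$. In Theorem~\ref{T:class}, we prove that $X_n(K)$ and $X_n(L)$ are homeomorphic if and only if $K$ and $L$ become simple homotopy equivalent after cones on $(n-1)$-acyclic complexes are attached. For $n=\infty$, this is Chapman's classification with the plus construction built in.
\end{itemize}

The first two results use only two closure properties of acyclic complexes, and we prove them in that generality. For a finite connected complex $L$, consider the compacta that have $L$ as an absolute extensor. This class is known to contain a universal space that is an absolute extensor for the class; see \cite{Cg,KV}, and see \cite{CKZ} for questions on the homeomorphism groups of such spaces. We obtain one that is also homogeneous and satisfies $Z$-set unknotting (Corollary~\ref{C:L}).

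Two earlier constructions have a similar flavor. Jakobsche \cite{Ja} built homogeneous cohomology manifolds from inverse sequences of acyclic maps, and Dranishnikov and Repov\v{s} \cite{DR} studied compacta that are one-dimensional with respect to perfect groups. An approximate \Fraisse{} theory of compacta is developed in \cite{BK}.

We do not prove that every compact manifold modeled on $\mut^n$ has the form $X_n(K)$, and we give no characterization of $\mut^n$ by general position properties.

\tableofcontents

\section{Fiber classes and generic resolutions}\label{S:classes}

All maps are continuous, $I=[0,1]$, and $d$ denotes both a metric and the uniform distance between maps. A {\bf complex} is a space homeomorphic to a finite simplicial complex. An {\bf $\varepsilon$-homotopy} is a homotopy whose tracks have diameter less than $\varepsilon$. It is an {\bf $\varepsilon$-homotopy over $\pi$} if this holds after composing with the map $\pi$.

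We need a countable category closed under fiber products and mapping cylinders. By a {\bf polyhedron} we therefore mean a compact subset of a Euclidean space that is semialgebraic over $\mathbb Q$. Semialgebraic maps between polyhedra are also taken over $\mathbb Q$. We use the following standard facts \cite{BCR,vdD}. Compact semialgebraic sets have arbitrarily fine triangulations compatible with any finite family of closed semialgebraic subsets. In particular, fibers of semialgebraic maps are complexes, and polyhedra are semialgebraic neighborhood retracts. Fiber products and adjunction spaces formed from semialgebraic maps of polyhedra are polyhedra.

Retracting straight segments shows that sufficiently close maps into a polyhedron are $\varepsilon$-homotopic, by a semialgebraic homotopy if both maps are semialgebraic. The Stone--Weierstrass theorem and a neighborhood retraction give the next lemma.

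\begin{lemma}\label{L:approx}
Let $X=\varprojlim P_k$ be an inverse limit of polyhedra, with projections $p_k$. Let $u$ map a closed set $C\subseteq X$ to a polyhedron $A$, and let $\varepsilon>0$. For all large $k$ there are a polyhedral neighborhood $N$ of $p_k(C)$ in $P_k$ and a semialgebraic $u'\colon N\to A$ with $d(u'p_k|C,u)<\varepsilon$.
\end{lemma}

\begin{definition}
A {\bf fiber class} is a class $\K$ of non-empty connected complexes, closed under homeomorphism, such that:
\begin{enumerate}
\item every contractible complex is in $\K$;
\item if $g\colon B\to A$ is a semialgebraic map of compact semialgebraic sets, real coefficients being allowed, and $A$ and all fibers of $g$ are in $\K$, then $B\in\K$.
\end{enumerate}
A {\bf $\K$-map} is a semialgebraic map of polyhedra all of whose fibers are in $\K$.
\end{definition}

The $\K$-maps are surjective, and they are closed under composition and pullback. For $1\le n\le\infty$, let $\A_n$ be the class of {\bf $(n-1)$-acyclic} complexes, that is, non-empty complexes whose reduced integral homology vanishes in degrees less than $n$. The Vietoris--Begle theorem, applied over each prime field, shows that $\A_n$ is a fiber class. For a connected complex $L$, let $\K_L$ be the smallest fiber class containing $L$.

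Fix a fiber class $\K$. A sequence of $\K$-maps $K=P_0\leftarrow P_1\leftarrow\cdots$, with bonding maps $p^m_k$, is {\bf generic over $K$} if for every $\K$-map $g\colon B\to P_k$ there are $m>k$ and a $\K$-map $h\colon P_m\to B$ with $gh=p^m_k$. Such a sequence exists, since there are countably many requirements and each is met by putting $P_{m+1}=P_m\times_{P_k}B$ at some stage. Any two generic sequences over $K$ can be interleaved, so their limits are homeomorphic. We call the limit $X_\K(K)$ the {\bf generic resolution} of $K$, and we write $\mu_\K$ for the generic resolution of a point.

From now on $X$ denotes a generic resolution, with projections $p_k\colon X\to P_k$. A map $f\colon X\to A$ is {\bf admissible} if $f=gp_k$ for some $k$ and some $\K$-map $g$.

\begin{lemma}\label{L:basic}
Let $f\colon X\to A$ be admissible.
\begin{enumerate}
\item For every $\K$-map $g\colon B\to A$ there is an admissible $h\colon X\to B$ with $gh=f$.
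\item $X$ is a generic resolution of $A$, with first projection $f$.
\item If $N\subseteq P_k$ is a non-empty polyhedron, then the sets $N_m=(p^m_k)^{-1}(N)$, $m\ge k$, form a generic sequence over $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull $g$ back to a $P_k$ through which $f$ factors by a $\K$-map. Then (1) shows that $A\leftarrow P_k\leftarrow P_{k+1}\leftarrow\cdots$ is generic, which is (2).

For (3), it suffices to show that each $\K$-map $g\colon B_0\to N_m$ is the part over $N_m$ of a $\K$-map onto $P_m$. Let $\rho\colon U\to N_m$ be a semialgebraic retraction of a polyhedral neighborhood. Let $\lambda\colon P_m\to I$ be semialgebraic, equal to $1$ on $N_m$ and to $0$ off the interior of $U$. The polyhedron
\[
\{(x,\lambda(x)b)\colon x\in U,\ g(b)=\rho(x)\}\cup\{(x,0)\colon \lambda(x)=0\}
\]
projects onto $P_m$, and each fiber is a point or a copy of a fiber of $g$.
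\end{proof}

We call a map $h$ as in (1) a {\bf lift} of $f$ through $g$. By (2), a $\K$-map $B\to A$ implies that $X_\K(B)$ and $X_\K(A)$ are homeomorphic. In particular, $X_\K(K)\cong\mu_\K$ when $K\in\K$.

\section{The homology Menger spaces}\label{S:spaces}

Fix $1\le n\le\infty$. The objects of $\Ct_n$ are the finite $(n-1)$-acyclic simplicial complexes of dimension at most $n$. Its morphisms are the simplicial maps under which preimages of $(n-1)$-acyclic subcomplexes are $(n-1)$-acyclic. It is enough to check this on simplices, and $\Ct_n$ is a projective \Fraisse{} class \cite[Lemma 7.1, Theorem 7.1]{PS}. Its limit consists of the threads of vertices in a generic sequence of $\Ct_n$. The space $\mut^n$ is obtained by identifying two threads when they span a face at every level.

\begin{theorem}\label{T:ident}
The space $\mut^n$ is homeomorphic to $\mu_{\A_n}$.
\end{theorem}

\begin{proof}
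Consider polyhedra $P\in\A_n$ with a finite cover by non-empty subpolyhedra $P^a$, such that every non-empty intersection $P^\sigma=\bigcap_{a\in\sigma}P^a$ is in $\A_n$ and the nerve $A$ is $(n-1)$-acyclic. A \emph{refinement} of $(P,A)$ is another such pair $(Q,B)$, with an $\A_n$-map $Q\to P$ and a simplicial map $e\colon B\to A$, such that each $Q^b$ is sent into $P^{e(b)}$ and $e\colon\Sk^nB\to\Sk^nA$ is in $\Ct_n$. We describe two ways to refine.

(a) Let $e\colon B\to\Sk^nA$ be in $\Ct_n$. For $x\in P$, put $\sigma(x)=\{a\colon x\in P^a\}$. Using barycentric coordinates on $|B|$, define
\[
Q=\{(x,y)\in P\times|B|\colon y\in|e^{-1}\sigma(x)|\},\qquad
Q^b=\{(x,y)\in Q\colon y_b=\max_c y_c\}.
\]
The set $Q$ is the union of the polyhedra $P^\sigma\times|e^{-1}\sigma|$. Since the $n$-skeleton of a simplex is $(n-1)$-acyclic, $Q\to P$ is an $\A_n$-map. The set $Q^\tau$ is empty unless $\tau$ is a face of $B$. If $\tau$ is a face, then $Q^\tau$ projects onto $P^{e\tau}$, and each fiber is star-shaped about the barycenter of $\tau$. Hence $Q^\tau\in\A_n$, and the nerve is $B$.

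(b) Let $g\colon Q\to P$ be an $\A_n$-map. Triangulate $Q$, as finely as desired, so that every $g^{-1}(P^a)$ is a subcomplex. Cover $Q$ by the sets $Q^{(s,a)}=s$, where $s$ is a closed simplex in $g^{-1}(P^a)$. Let $B$ be the nerve, and put $e(s,a)=a$. By the nerve theorem, $B$ is homotopy equivalent to $Q$, and for each face $\sigma$ of $A$ the complex $e^{-1}\sigma$ is homotopy equivalent to $g^{-1}(\bigcup_{a\in\sigma}P^a)$. The union $\bigcup_{a\in\sigma}P^a$ is in $\A_n$ by Mayer--Vietoris induction, so its preimage is too. Thus we again have a refinement.

Starting from a point, build successive refinements $(P_k,A_k)$. Fiber products and (b) let us meet every requirement for $(P_k)$ to be generic. Amalgamation in $\Ct_n$ and (a) let us meet every requirement for $(\Sk^nA_k)$ to be generic in $\Ct_n$. We meet both lists of requirements, taking the triangulations in (b) so fine that the diameters of the sets $p_k^{-1}(P_k^a)\subseteq\mu_{\A_n}$ tend to $0$.

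Send a thread $(a_k)$ to the unique point of $\bigcap_kp_k^{-1}(P_k^{a_k})$. This map is continuous, and it is onto by K\"onig's lemma. Two threads $(a_k)$ and $(b_k)$ have the same image exactly when $P_k^{a_k}\cap P_k^{b_k}\ne\emptyset$ for all $k$. So the map induces a homeomorphism $\mut^n\to\mu_{\A_n}$.
\end{proof}

\section{The combinatorics of universality}\label{S:universality}

We return to an arbitrary fiber class $\K$. Write $Y\tau F$ if $F$ is an absolute extensor for $Y$, that is, if every map from a closed subset of $Y$ to $F$ extends over $Y$. Write $Y\tau\K$ if this holds for all $F\in\K$. A closed set $S\subseteq X$ is a {\bf $Z$-set} if $\id_X$ is a uniform limit of maps $X\to X\setminus S$. Composing such maps shows that finite unions of $Z$-sets are $Z$-sets.

\begin{theorem}\label{T:universal}
A compactum $Y$ embeds in $\mu_\K$ if and only if $Y\tau\K$. In that case $Y\tau\mu_\K$, and every map $Y\to\mu_\K$ is a uniform limit of embeddings onto $Z$-sets. For $\K=\K_L$, the condition $Y\tau\K$ is equivalent to $Y\tau L$.
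\end{theorem}

We need three lemmas. The first is a version of the usual skeleton-by-skeleton lifting argument; compare \cite{La}.

\begin{lemma}\label{L:lift1}
Let $g\colon B\to A$ be a semialgebraic surjection of compact semialgebraic sets, and let $Y$ be a compactum with $Y\tau F$ for every fiber $F$ of $g$. Let $u\colon Y\to A$, let $Y_0\subseteq Y$ be closed, and let $v_0\colon Y_0\to B$ satisfy $gv_0=u|Y_0$. For every $\varepsilon>0$, the map $v_0$ extends to $v\colon Y\to B$ with $d(gv,u)<\varepsilon$.
\end{lemma}

\begin{proof}
Each fiber has arbitrarily small open neighborhoods $O$ that deformation retract onto it, and $Y\tau O$ by the homotopy extension theorem. Each such $O$ contains the preimage of a neighborhood in $A$. By the Lebesgue number lemma, for every $\eta>0$ there is therefore $\delta(\eta)\in(0,\eta)$ with the following property. Every $T\subseteq A$ of diameter less than $\delta(\eta)$ lies in a set $V$ of diameter less than $\eta$ such that maps from closed subsets of $Y$ to $g^{-1}(T)$ extend to maps $Y\to g^{-1}(V)$.

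Let $r=\dim A$ and $\varepsilon_{r+1}=\varepsilon$, and choose $\varepsilon_r,\dots,\varepsilon_0>0$ with $3\varepsilon_j<\delta(\varepsilon_{j+1})$. Triangulate $A$ with mesh less than $\varepsilon_0$. Suppose that $v$ is defined on $Y_0\cup u^{-1}(\Sk^{j-1}A)$, with $d(gv,u)<\varepsilon_j$ there. For a $j$-simplex $\sigma$, apply the property above to the $\varepsilon_j$-neighborhood $T$ of $\sigma$. It extends $v$ over $u^{-1}(\sigma)$ with $d(gv,u)<\varepsilon_{j+1}$. These extensions fit together, and induction on $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{L:lift2}
If $Y\tau\K$, then the conclusion of Lemma~\ref{L:lift1} holds with any admissible map $f\colon X\to A$ in place of $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic}(2), we may assume that $f=p_0$. Put $u_0=u$. Lemma~\ref{L:lift1} gives successive maps $u_{k+1}\colon Y\to P_{k+1}$ that extend $p_{k+1}v_0$ and satisfy $d(p^{k+1}_ju_{k+1},p^k_ju_k)<2^{-k-1}\varepsilon$ for all $j\le k$. The maps $\lim_kp^k_ju_k$ are the coordinates of the required $v$.
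\end{proof}

\begin{lemma}\label{L:tau}
Every generic resolution $X$ satisfies $X\tau\K$, and its finite subsets are $Z$-sets.
\end{lemma}

\begin{proof}
Let $F\in\K$ be a polyhedron, let $C\subseteq X$ be closed, and let $u\colon C\to F$. By Lemma~\ref{L:approx} and homotopy extension, we may assume that $u=u'p_k|C$, with $u'$ semialgebraic on a polyhedral neighborhood $N$ of $p_k(C)$. The projection
\[
\mathrm{graph}(u')\cup\big(\overline{P_k\setminus N}\times F\big)\to P_k
\]
is a $\K$-map. The second coordinate of a lift of $p_k$ through it extends $u$.

Let $S\subseteq X$ be finite. Lift $p_k$ to $(p_k,t)\colon X\to P_k\times I$, and pick $c\in I\setminus t(S)$. Lemma~\ref{L:lift2} gives $\varphi\colon X\to X$ with $(p_k\varphi,t\varphi)$ as close as we wish to $(p_k,c)$. Then $\varphi$ misses $S$, and it is close to the identity when $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:universal}]
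The relation $\tau$ passes to closed subspaces, so the condition is necessary by Lemma~\ref{L:tau}. Suppose that $Y\tau\K$. Lemma~\ref{L:lift2}, with $A$ a point, gives $Y\tau\mu_\K$.

Let $\mathcal G_\varepsilon$ consist of the maps $v\colon Y\to\mu_\K$ whose fibers have diameter less than $\varepsilon$ and for which some $\varphi\colon\mu_\K\to\mu_\K\setminus v(Y)$ satisfies $d(\varphi,\id)<\varepsilon$. This set is open. By the Baire category theorem, it is enough to show that it is dense.

Fix $v\colon Y\to\mu_\K$, a large $k$, and a map $w\colon Y\to I^r$ with fibers of diameter less than $\varepsilon$. Lift $p_k$ to $f=(p_k,s,t)\colon\mu_\K\to P_k\times I^r\times I$. Lemma~\ref{L:lift2} gives maps $v'$ and $\varphi$ such that $fv'$ is close to $(p_kv,w,0)$ and $f\varphi$ is close to $(p_k,s,1)$. Then $v'$ is close to $v$, and $\varphi$ witnesses that $v'\in\mathcal G_\varepsilon$.

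Finally, the non-empty connected complexes $F$ with $Y\tau F$ form a fiber class. Indeed, given $g\colon B\to A$ as in the definition and $v_0\colon Y_0\to B$, extend $gv_0$ over $Y$ and apply Lemma~\ref{L:lift1}. Hence $Y\tau L$ implies $Y\tau\K_L$.
\end{proof}

\begin{corollary}\label{C:exotic}
The space $\mut^n$ has dimension $n$. For $n\ge2$ it contains no $2$-disc, so it is neither a Menger compactum nor the Hilbert cube. The space $\mut^\infty$ has the fixed point property.
\end{corollary}

\begin{proof}
For finite $n$ we have $S^n\in\A_n$, so $\dim\mut^n\le n$. For finite $m$ with $1\le m\le n$, take an admissible $f\colon\mut^n\to I^m$, and put $C=f^{-1}(\partial I^m)$. By the Vietoris--Begle theorem and continuity, both $f$ and $f|C\colon C\to\partial I^m$ induce isomorphisms on reduced \v{C}ech cohomology in degree $m-1$. So $f|C$ has no extension $\mut^n\to\partial I^m$, and $\dim\mut^n\ge m$.

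There is an acyclic complex $F$ that is not simply connected. The relation $I^2\tau F$ fails, so $I^2$ does not embed in $\mut^n$.

If a self-map $\psi$ of $\mut^\infty$ had no fixed point, then $p_k\psi$ and $p_k$ would have no coincidence for large $k$. Lemma~\ref{L:approx} would give a map $P_m\to P_k$ having no coincidence with $p^m_k$. Since $P_k$ and the fibers of $p^m_k$ are acyclic, this contradicts the Eilenberg--Montgomery coincidence theorem \cite{EM}.
\end{proof}

\section{The combinatorics of homogeneity}\label{S:homogeneity}

\begin{theorem}\label{T:unknot}
Let $X$ and $X'$ be generic resolutions for a fiber class $\K$, and let $f\colon X\to A$ and $f'\colon X'\to A$ be admissible. Let $\phi\colon S\to S'$ be a homeomorphism between $Z$-sets of $X$ and $X'$ such that $f'\phi$ is $\varepsilon$-homotopic to $f|S$. Then $\phi$ extends to a homeomorphism $\Phi\colon X\to X'$ with $d(f'\Phi,f)<\varepsilon$.

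In particular, every homeomorphism between $Z$-sets of $\mu_\K$ extends to a homeomorphism of $\mu_\K$.
\end{theorem}

The second statement is the case in which $A$ is a point. As in \cite[Section 4]{PS}, the proof is a back-and-forth argument based on a relative lifting property, which is obtained by passing through a mapping cylinder. In \cite{PS} the map into the cylinder comes from the connectivity of graphs. Here we construct it from homotopies, by lifting and projecting along $\K$-maps.

For a semialgebraic $u\colon C\to A$, let $M(u)$ be the mapping cylinder, obtained from $C\times I$ and $A$ by identifying $(c,0)$ with $u(c)$. The {\bf height} of $(c,t)$ is $t$, and points of $A$ have height $0$. Inspection of fibers gives the following.
\begin{enumerate}
\item[(M1)] The retraction $r_u\colon M(u)\to A$ is a $\K$-map.
\item[(M2)] If $g\colon A\to A'$ is a $\K$-map, then so is the induced map $M(u)\to M(gu)$.
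\item[(M3)] If $u$ is a $\K$-map, then so are the natural maps $C\times I\to M(u)\to A\times I$.
\end{enumerate}
The next lemma converts a homotopy into $\K$-maps.

\begin{lemma}\label{L:triangle}
For a semialgebraic homotopy $H\colon C\times I\to A$, there are a polyhedron $W$ and $\K$-maps $\rho\colon W\to A$, $\lambda_0\colon W\to M(H_0)$, $\lambda_1\colon W\to M(H_1)$ such that, for all $w\in W$:
\begin{enumerate}
\item the points $\rho(w)$, $r_{H_0}\lambda_0(w)$, $r_{H_1}\lambda_1(w)$ are equal or lie on one track of $H$;
\item if $\lambda_1(w)$ has height $0$, then $\lambda_0(w)$ has height at most $1/2$;
\item if $\lambda_1(w)=(c,1)$, then $\rho(w)=H_0(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\{(s,t)\colon s,t\ge0,\ s+t\le1\}$. Form $W$ from $C\times\Delta$ and $A$ by identifying $(c,s,0)$ with $H(c,s)$. All three maps are the identity on $A$. Put $\rho(c,s,t)=H(c,s)$ and
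\[
\lambda_0(c,s,t)=\begin{cases}H(c,s-t),&s\ge t,\\(c,t-s),&s\le t,\end{cases}
\]
\[
\lambda_1(c,s,t)=\begin{cases}H(c,s+2t),&s+2t\le1,\\(c,s+2t-1),&s+2t\ge1.\end{cases}
\]
Each map is constant along a family of parallel segments in $\Delta$. A fiber over a point of positive height is one such segment, possibly degenerate. A fiber over $a\in A$ contracts to $a$ by sliding along these segments to the side $t=0$. So all fibers are contractible. Properties (1)--(3) follow from the formulas.
\end{proof}

In the next three lemmas, $S$ is a $Z$-set of $X$ and $f\colon X\to A$ is admissible.

\begin{lemma}\label{L:face}
For every $\varepsilon>0$ there is an admissible $(f',\theta)\colon X\to A\times I$ with $d(f',f)<\varepsilon$ and $\theta|S=1$.
\end{lemma}

\begin{proof}
Take $\varphi\colon X\to X\setminus S$ close to the identity. Choose $k$ so that $f=gp_k$ for a $\K$-map $g$ and $p_k\varphi(X)\cap p_k(S)=\emptyset$. Approximate $p_k\varphi$ by $up_m$, with $m\ge k$ and $u\colon P_m\to P_k$ semialgebraic. If the approximations are close enough, then $u(P_m)$ misses $p_k(S)$, and there is a semialgebraic $\varepsilon$-homotopy $H$ with $H_0=gp^m_k$ and $H_1=gu$. Since $H_0$ is a $\K$-map, we have $\K$-maps
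\[
P_k\xleftarrow{\ r_u\ }M(u)\longrightarrow M(H_1)\xleftarrow{\ \lambda_1\ }W\xrightarrow{\ \lambda_0\ }M(H_0)\longrightarrow A\times I.
\]
Start with $p_k$ and move to the right, lifting through the backward arrows and composing with the forward ones. The result is an admissible map $(f',t)\colon X\to A\times I$. By Lemma~\ref{L:triangle}(1), we have $d(f',f)<\varepsilon$.

The fibers of $r_u$ over $p_k(S)$ are single points of height $0$. Thus $S$ is sent to height $0$ in $M(H_1)$, and $t|S\le1/2$ by Lemma~\ref{L:triangle}(2). Put $\theta=\min(1,2-2t)$. The fibers of $t\mapsto\min(1,2-2t)$ are points or intervals, so $(f',\theta)$ is admissible.
\end{proof}

\begin{lemma}\label{L:move}
Let $\pi$ map $A$ to a metric space, and let $q\colon S\to A$ be $\varepsilon$-homotopic to $f|S$ over $\pi$. For every $\eta>0$ there is an admissible $f'\colon X\to A$ with $d(f'|S,q)<\eta$ and $d(\pi f',\pi f)<\varepsilon$.
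\end{lemma}

\begin{proof}
Extend the homotopy to a small neighborhood of $S$ and cut it off with a Urysohn function. This gives an $\varepsilon$-homotopy over $\pi$, defined on $X$, from an extension of $q$ to $f$. Apply Lemma~\ref{L:approx} to $X\times I$, with $k$ so large that $f=gp_k$ for a $\K$-map $g$, and append a short homotopy ending at $g$. We obtain a semialgebraic $\varepsilon$-homotopy $H\colon P_k\times I\to A$ over $\pi$ with $H_1=g$ and $d(H_0p_k|S,q)<\eta$.

By Lemma~\ref{L:face}, there is an admissible $(p',\theta)\colon X\to P_k\times I$ with $\theta|S=1$ and with $p'$ as close to $p_k$ as we wish. Carry it along the $\K$-maps
\[
P_k\times I\longrightarrow M(H_1)\xleftarrow{\ \lambda_1\ }W\xrightarrow{\ \rho\ }A
\]
to get an admissible $f'$. By Lemma~\ref{L:triangle}, we have $f'|S=H_0p'|S$, and for each $x$ the points $f'(x)$ and $gp'(x)$ are equal or lie on one track of $H$. Both estimates follow when $p'$ is close enough to $p_k$.
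\end{proof}

Lemma~\ref{L:move} reaches only maps homotopic to $f|S$. This is not sufficient, since two lifts through a $\K$-map need not be homotopic. A second mapping cylinder removes the restriction.

\begin{lemma}[Lifting property]\label{L:lifting}
Let $g\colon B\to A$ be a $\K$-map, and let $q\colon S\to B$ be such that $gq$ is $\varepsilon$-homotopic to $f|S$. For every $\eta>0$ there is an admissible $h\colon X\to B$ with $d(h|S,q)<\eta$ and $d(gh,f)<\varepsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:approx}, we may assume that $q=\beta p_k|S$ with $\beta\colon N\to B$ semialgebraic. Put $\alpha=g\beta$, and lift $f$ through $r_\alpha$ to $f_1\colon X\to M(\alpha)$. Define $q_1\colon S\to M(\alpha)$ by $q_1(x)=(p_k(x),1)$. In $M(\alpha)$ we have homotopies
\[
q_1\simeq gq\simeq f|S\simeq f_1|S.
\]
The first and last run along the lines of the cylinder, so the concatenation is an $\varepsilon$-homotopy over $r_\alpha$. Lemma~\ref{L:move} gives an admissible $f_2\colon X\to M(\alpha)$ with $d(r_\alpha f_2,f)<\varepsilon$ and with $f_2|S$ as close to $q_1$ as we wish.

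Lift $f_2$ through $M(\beta)\to M(\alpha)$ and compose with $r_\beta$ to get $h$. Then $gh=r_\alpha f_2$. The map $M(\beta)\to M(\alpha)$ is a homeomorphism over the points of height at least $1/2$, so $h|S$ is as close as we wish to $\beta p_k|S=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unknot}]
Choose $\varepsilon_0<\varepsilon$ so that $f'\phi$ and $f|S$ are $\varepsilon_0$-homotopic. Put $\gamma_0=(\varepsilon-\varepsilon_0)/2$, $A_0=A$, $f_0=f$, and $f'_0=f'$. For $j\ge1$, we construct $\K$-maps $g_j\colon A_j\to A_{j-1}$, admissible maps $f_j\colon X\to A_j$ and $f'_j\colon X'\to A_j$, and numbers $\gamma_j,\varepsilon_j>0$ such that:
\begin{enumerate}
\item $d(g_jf_j,f_{j-1})<\varepsilon_{j-1}$ and $d(g_jf'_j,f'_{j-1})<\varepsilon_{j-1}$;
\item $f_j|S$ and $f'_j\phi$ are $\varepsilon_j$-homotopic;
\item every map within $\gamma_j$ of $f'_j$ (for odd $j$), or of $f_j$ (for even $j$), has fibers of diameter less than $1/j$;
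\item for $0\le i\le j$, the composite $g^j_i\colon A_j\to A_i$ sends $\varepsilon_j$-close points to $2^{-j}\gamma_i$-close points.
\end{enumerate}
Let $j$ be odd. Take for $f'_j$ a projection of $X'$ so far along the generic sequence that its fibers have diameter less than $1/j$ and $f'_{j-1}=g_jf'_j$ for a $\K$-map $g_j$. Choose $\gamma_j$ to satisfy (3), and then $\varepsilon_j$ to satisfy (4). Lemma~\ref{L:lifting}, applied to $f_{j-1}$, $g_j$, and $q=f'_j\phi$, gives $f_j$ satisfying (1) and (2). For even $j$, exchange the roles of $X$ and $X'$.

By (1) and (4), the uniform limits $F_i=\lim_jg^j_if_j$ and $F'_i=\lim_jg^j_if'_j$ exist. They define maps $F$ and $F'$ from $X$ and $X'$ to $\varprojlim A_j$. These maps are onto, since each coordinate is a uniform limit of surjections. For $i\geq1$ we have $d(F_i,f_i)<\gamma_i$ and $d(F'_i,f'_i)<\gamma_i$, so they are injective by (3). By (2) and (4), we have $F|S=F'\phi$. Thus $\Phi=(F')^{-1}F$ is a homeomorphism extending $\phi$.

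Finally, $d(F_0,f)<\varepsilon_0+\gamma_0$, while $g_1f'_1=f'$ gives $d(F'_0,f')<\gamma_0$. Since $F'_0\Phi=F_0$, we get $d(f'\Phi,f)<\varepsilon$.
\end{proof}

A space is {\bf strongly locally homogeneous} if it has a basis of open sets $U$ such that any point of $U$ can be sent to any other by a homeomorphism that is the identity off $U$.

\begin{corollary}\label{C:homog}
For a connected polyhedron $K$, the space $X=X_\K(K)$ is a homogeneous and strongly locally homogeneous Peano continuum, locally homeomorphic to $\mu_\K$. In particular, $\mut^n$ is homogeneous for all $1\le n\le\infty$.
\end{corollary}

\begin{proof}
Let $N\subseteq P_k$ be a contractible polyhedron, and put $Y=p_k^{-1}(N)$. The interiors of such sets form a basis of $X$. By Lemma~\ref{L:basic}(3), we have $Y\cong\mu_\K$. Both $X$ and $Y$ are inverse limits of connected polyhedra, so $X$ is a Peano continuum.

We claim that the boundary $S$ of $Y$ in $X$ is a $Z$-set of $Y$. For large $m$, lift $p_m$ to
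\[
(p_m,\theta)\colon X\to(P_m\times\{0\})\cup(N_m\times I).
\]
Then $\theta$ vanishes off $Y$, hence also on $S$. The restriction $Y\to N_m\times I$ is admissible for the generic sequence $(N_l)$. Lemmas~\ref{L:lift2} and~\ref{L:tau} give $\varphi\colon Y\to Y$ with $(p_m\varphi,\theta\varphi)$ close to $(p_m,1)$. This map is close to the identity and misses $S$, which proves the claim.

For $x,y\in Y\setminus S$, the sets $S\cup\{x\}$ and $S\cup\{y\}$ are $Z$-sets of $Y$. Theorem~\ref{T:unknot} gives a homeomorphism of $Y$ that fixes $S$ pointwise and sends $x$ to $y$. It extends over $X$ by the identity. So $X$ is strongly locally homogeneous, and its homeomorphism group has open orbits. By connectedness there is only one orbit.
\end{proof}

Taking $\K=\K_L$, we obtain the following.

\begin{corollary}\label{C:L}
For every connected complex $L$, the class of compacta $Y$ with $Y\tau L$ contains a homogeneous Peano continuum $\mu_L$ that is an absolute extensor for the class. Every member of the class embeds in $\mu_L$ as a $Z$-set, and every homeomorphism between $Z$-sets of $\mu_L$ extends to a homeomorphism of $\mu_L$.
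\end{corollary}

When $L$ is a sphere or a point, \cite{Be,To} identify $\mu_L$ with a Menger compactum or the Hilbert cube, and the corollary reduces to the classical results.

\section{The classification of generic resolutions}\label{S:classification}

Fix $1\le n\le\infty$, and write $X_n(K)=X_{\A_n}(K)$. A {\bf cone extension} of $K$ is a polyhedron obtained from $K$ by finitely many successive attachments of cones $CF$ along semialgebraic maps defined on $F$, where $F\in\A_n$. For simple homotopy theory we refer to \cite{Co}.

\begin{theorem}\label{T:class}
For connected polyhedra $K$ and $L$, the following are equivalent:
\begin{enumerate}
\item $X_n(K)$ and $X_n(L)$ are homeomorphic;
\item some polyhedron admits $\A_n$-maps onto both $K$ and $L$;
\item $K$ and $L$ have simple homotopy equivalent cone extensions.
\end{enumerate}
\end{theorem}

Write $K\sim L$ for (2). Fiber products show that this is an equivalence relation.

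\begin{lemma}\label{L:cones}
Conditions {\rm(2)} and {\rm(3)} are equivalent.
\end{lemma}

\begin{proof}
Let $F\in\A_n$ and $u\colon F\to K$. The cylinder $M(u)$ has $\A_n$-maps onto $K$ and onto $K\cup_uCF$. An elementary simplicial collapse gives a retraction whose fibers are points or segments. Hence (3) implies (2).

For the converse, let $g\colon B\to K$ be an $\A_n$-map, and triangulate $K$. Define $B_\sigma$ by induction on the dimension of the simplex $\sigma$, as the cone on
\[
g^{-1}(\sigma)\cup\bigcup_{\tau\subsetneq\sigma}B_\tau .
\]
This base is a cone extension of $g^{-1}(\sigma)\in\A_n$, so it is in $\A_n$ by Mayer--Vietoris. Thus $B_K=\bigcup_\sigma B_\sigma$ is a cone extension of $B$, and $B_\sigma\cap B_\tau=B_{\sigma\cap\tau}$. Extend $g$ to a map $B_K\to K$ that sends each $B_\sigma$ into $\sigma$. Both $B_\sigma$ and $\sigma$ are contractible. The sum theorem for Whitehead torsion, applied inductively over subcomplexes of $K$, shows that $B_K\to K$ is a simple homotopy equivalence.

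If $B$ also has an $\A_n$-map onto $L$, then $B_K\cup_BB_L$ is a cone extension of both $B_K$ and $B_L$. By the sum theorem again, it is simple homotopy equivalent to a cone extension of $K$ and to one of $L$.
\end{proof}

The remaining implication uses three known results.
\begin{itemize}
\item A map $\pi\colon T\to D$ of connected polyhedra whose fibers are $n$-connected complexes induces isomorphisms on homotopy groups up to degree $n$ \cite{Sm}.
\item If the fibers are contractible complexes, then for every $\eta>0$ there is $\psi\colon D\to T$ such that $\psi\pi$ is $\eta$-homotopic to $\id_T$ over $\pi$ \cite{Ha}.
\item For every polyhedron $L$ there is $\delta_0>0$ with the following property. If $r\colon D\to L$ is a retraction of a polyhedron $D\supseteq L$, and $r$, regarded as a map into $D$, is $\delta_0$-homotopic to $\id_D$ over $r$, then $r$ is a simple homotopy equivalence. This is a special case of Ferry's theorem \cite{Fe}.
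\end{itemize}
The argument adapts, with metric control, the fact that acyclic maps are epimorphisms in the homotopy category; see \cite{HH}.

\begin{proof}[Proof of Theorem~\ref{T:class}]
Lemma~\ref{L:basic} shows that (2) implies (1). By Lemma~\ref{L:cones}, it remains to prove that (1) implies (2). Identify $X_n(K)$ with $X_n(L)$. Let $p_k$ and $q_k$ be the projections to the two generic sequences $(P_k)$ and $(Q_k)$, with $P_0=K$ and $Q_0=L$. Put $\delta=\delta_0/7$.

Apply Lemma~\ref{L:approx} three times. Approximate $q_0$ by $up_k$, then $p_k$ by $vq_m$, and then $q_m$ by $wp_l$ with $l\ge k$. Writing $P=P_k$, $Q=Q_m$, and $P'=P_l$, we get semialgebraic maps
\[
P'\xrightarrow{\ w\ }Q\xrightarrow{\ v\ }P\xrightarrow{\ u\ }L .
\]
Let $a\colon Q\to L$ and $b\colon P'\to P$ be the bonding maps. Choose each approximation so close that there are a $\delta$-homotopy $H$ from $uv$ to $a$ and a $\delta$-homotopy $G$ over $u$ from $b$ to $vw$.

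Form the double mapping cylinder
\[
D=P\cup_v(Q\times I)\cup_aL .
\]
The retraction $r_v\colon M(v)\to P$ and the quotient map $c\colon M(v)\to D$ are $\A_n$-maps. Hence $K\sim D$, and it suffices to show that $D\sim L$. Let $\iota\colon L\to D$ be the inclusion. Let $r\colon D\to L$ be the retraction given by $u$ on $P$ and by $H$ on $Q\times I$.

We first show that $\iota r$ and $\id_D$ become homotopic after composition with an $\A_n$-map. Put
\[
E=\{(y,x)\in M(v)\times P'\colon r_v(y)=b(x)\},\qquad e(y,x)=c(y).
\]
Then $e\colon E\to D$ is an $\A_n$-map. For $(y,x)\in E$, consider the path $\gamma$ that runs from $c(y)$ down the cylinder to $b(x)$, then along $G$ to $vw(x)$, and then up the cylinder to $aw(x)\in L$. The path $r\gamma$ has diameter less than $3\delta$. Following $\gamma$ by the reverse of $\iota r\gamma$ defines a $3\delta$-homotopy over $r$ from $e$ to $\iota re$.

Next we cancel $e$. Let $T=D\cup_e(E\times I)\cup_eD$, with projection $\pi\colon T\to D$ and with sections $s_0,s_1\colon D\to T$ onto the two ends. The homotopy just constructed defines $J\colon T\to D$ with
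\[
Js_0=\id_D,\qquad Js_1=\iota r,\qquad d(rJ,r\pi)<3\delta .
\]
The fibers of $\pi$ are suspensions of connected $(n-1)$-acyclic complexes. They are simply connected, so by the Hurewicz theorem they are $n$-connected, and contractible if $n=\infty$.

Suppose that $n=\infty$. Then $s_0\simeq\psi\pi s_0=\psi\pi s_1\simeq s_1$, with tracks arbitrarily small over $\pi$. Composing with $J$ gives a $7\delta$-homotopy over $r$ from $\id_D$ to $\iota r$. By Ferry's theorem, $r$ is a simple homotopy equivalence, so $D\sim L$ by Lemma~\ref{L:cones}.

Suppose that $n<\infty$. The map $\pi$ induces isomorphisms on homotopy groups up to degree $n$. The same then holds, in turn, for $s_0$ and $s_1$, for $J$, and for $\iota r$. Since $r\iota=\id_L$, the pair $(D,L)$ is $n$-connected. By cell trading \cite[\S7]{Co}, $D$ is simple homotopy equivalent to a complex obtained from $L$ by attaching cells of dimension greater than $n$. The attaching maps may be taken semialgebraic. As $S^m\in\A_n$ for $m\ge n$, this complex is a cone extension of $L$, and again $D\sim L$.
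\end{proof}

For $n=\infty$, attaching the cone on an acyclic complex $F$ is Quillen's plus construction for the normal closure of the image of $\pi_1(F)$. This image is a finitely generated perfect group. When there are no such subgroups, the classification takes its classical form.

\begin{corollary}
Let $K$ and $L$ be connected polyhedra whose fundamental groups have no non-trivial finitely generated perfect subgroups. Then $X_\infty(K)$ and $X_\infty(L)$ are homeomorphic if and only if $K$ and $L$ are simple homotopy equivalent.
\end{corollary}

\begin{proof}
A map from an acyclic complex $F$ to $K$ lifts to the universal cover, so it is null-homotopic by obstruction theory. Attaching $CF$ therefore amounts to taking a wedge with the contractible complex $\Sigma F$. Thus cone extensions preserve the simple homotopy types of $K$ and $L$.
\end{proof}

For example, the lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent, but their generic resolutions for $\A_\infty$ are not homeomorphic. On the other hand, every homology $3$-sphere has the same generic resolution as $S^3$, since collapsing the complement of an open $3$-simplex is an $\A_\infty$-map.

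\end{document}
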